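\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathsf{G}}
\newcommand{\h}{\mathsf{H}}
\newcommand{\ko}{\mathsf{K}}
\newcommand{\p}{\mathsf{P}}
\newcommand{\w}{\mathsf{W}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\x}{\mathscr{X}}
\newcommand{\f}{\mathscr{F}}
\newcommand{\sg}{\mathcal{S}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\cone}{\mathcal{L}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}_2}
\newcommand{\bfi}{\mathbf{I}}
\newcommand{\bfp}{\mathbf{p}}
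\newcommand{\pos}{\mathbf{pos}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Siegel sets and tameness]{Siegel sets for Anosov representations and tameness of quotients of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quotients of the domains of discontinuity that Carvajales and Stecker associate to an Anosov representation acting on a possibly non-compact homogeneous space. When the defining ideal is slim, we prove that the quotient is the interior of a compact manifold with boundary and that its diffeomorphism type is unchanged by deformations. For a class of ideals containing all those made of closed orbits, we show conversely that slimness is necessary for tameness to hold for all representations. Without it, the topology can jump inside the Hitchin component. The same method proves tameness for the quotient of any real algebraic homogeneous space by a sharp, Zariski dense, torsion-free Borel Anosov group. No compactification is used. The main step is the construction of semialgebraic Siegel sets which are stable under perturbation.
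\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be a semisimple Lie group and $\x=\g/\h$ a homogeneous space. If a torsion-free discrete subgroup $\Gamma<\g$ acts properly on an open set $\Omega\subset\x$, then $\Gamma\backslash\Omega$ is a manifold locally modelled on $\x$. Two basic questions arise about this manifold. Is it \emph{tame}, that is, diffeomorphic to the interior of a compact manifold with possibly empty boundary? And does it remain the same manifold when $\Gamma$ is deformed?

For Anosov representations \cite{Lab,GW} acting on flag manifolds, both questions are settled by compactness. Guichard--Wienhard \cite{GW} and Kapovich--Leeb--Porti \cite{KLP1} constructed cocompact domains of discontinuity, and Ehresmann's fibration theorem shows that their quotients do not change under deformation. For non-compact $\x$, the known tameness results pass through a compactification of $\x$ containing a cocompact domain. This was carried out for Riemannian symmetric spaces by Kapovich--Leeb \cite{KL} and Guichard--Kassel--Wienhard \cite{GKW}, and for several families of pseudo-Riemannian spaces by Gu\'eritaud--Guichard--Kassel--Wienhard \cite{GGKW2}.

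Carvajales and Stecker \cite{CS} extended the construction of domains of discontinuity to every homogeneous space with finitely many parabolic orbits, and in particular to all symmetric spaces. In \cite[\S1.3]{CS} they raise the problems of compactifying the resulting quotients and of deciding whether their topology is invariant under deformation. They point out that the compactness argument is no longer available.

In this paper we show that both problems are governed by one combinatorial condition on the ideal that defines the domain. Here is what this gives in the main example of \cite{CS}. We call an Anosov representation \emph{sparse} if it is a Zariski dense representation of a non-abelian free group whose limit set $\Lambda$ satisfies $\dim_{\mathrm{Haus}}(\Lambda\times\Lambda)<1$.

\begin{cor}[See Example \ref{ex: complementary}]\label{cor: intro}
Let $\x$ be the space of pairs of complementary subspaces of dimensions $p,q\geq1$ in $\rr^{p+q}$. Let $\rho:\Gamma\to\SL_{p+q}(\rr)$ be a Zariski dense Borel Anosov representation of a torsion-free group, and let $\Omega\subset\x$ be any maximal domain of discontinuity for $\rho$.
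\begin{enumerate}
\item If $p$ and $q$ are odd, then $\Gamma\backslash\Omega$ is tame. Moreover $\Omega$ follows every Borel Anosov deformation of $\rho$ without changing the diffeomorphism type of the quotient.
\item If $p$ or $q$ is even and $\rho$ is sparse, then $\Gamma\backslash\Omega$ does not have the homotopy type of a finite complex.
\end{enumerate}
\end{cor}

\subsection{Main results}

Throughout, $\h$ is a semialgebraic subgroup of $\g$. This includes all algebraic subgroups and their subgroups of finite index. Fix a non-empty set $\theta\subset\Delta$ of simple roots, invariant under the opposition involution, and let $\f=\g/\p_\theta$ be the corresponding flag manifold.

Suppose first that $\g$ has finitely many orbits on $\f\times\x$. Following \cite{CS}, these orbits are called \emph{relative positions}, and they are ordered by inclusion of closures. Two positions are \emph{transversely related}, written $\bfp\leftrightarrow\bfp'$, if they are the positions of one point of $\x$ with respect to two transverse flags. An ideal $\bfi$ of positions and a $\theta$-Anosov representation $\rho$ with limit set $\Lambda_\rho\subset\f$ define the open set
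\[
\Omega_\rho^{\bfi}:=\{x\in\x:\pos(\xi,x)\notin\bfi\text{ for all }\xi\in\Lambda_\rho\}.
\]
By \cite[Theorem 6.3]{CS}, this is a domain of discontinuity if $\bfi$ is \emph{fat} or \emph{$w_0$-fat} (see Subsection \ref{subsec: ideals}). We say that $\bfi$ is \emph{slim} if no two of its elements, equal or not, are transversely related. We say that it is \emph{balanced} if it is slim, and also fat or $w_0$-fat. When $\x$ is a flag manifold these are the notions of \cite{KLP1}.

\begin{thm}[See Theorem \ref{thm: general}]\label{thm: balanced}
Let $\bfi$ be a balanced ideal and $\Gamma$ a torsion-free word hyperbolic group.
\begin{enumerate}
\item For every $\theta$-Anosov representation $\rho:\Gamma\to\g$, the manifold $\Gamma\backslash\Omega_\rho^{\bfi}$ is tame.
\item If $\rho$ and $\rho'$ lie in the same connected component of the space of $\theta$-Anosov representations, then there is an equivariant diffeomorphism $\Omega_\rho^{\bfi}\to\Omega_{\rho'}^{\bfi}$.
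\end{enumerate}
\end{thm}

For instance, for Hitchin representations these quotients are fiber bundles over the surface (Corollary \ref{cor: bundle}). This extends to non-compact $\x$ the fibration theorem of Alessandrini--Maloni--Tholozan--Wienhard \cite{AMTW}.

Our second result is a converse. Call a position a \emph{cycle} if its closure carries a fundamental class modulo $2$. Minimal positions are always cycles, and so are all positions when $\x$ is a flag manifold or when $\g$ and $\h$ are complex algebraic groups.

\begin{thm}[See Subsection \ref{subsec: nonslim}]\label{thm: wild}
Let $\bfi$ be a fat or $w_0$-fat ideal which does not contain all positions and whose maximal elements are cycles. If $\bfi$ is not slim, then for every sparse $\theta$-Anosov representation $\rho$ the manifold $\Gamma\backslash\Omega_\rho^{\bfi}$ does not have the homotopy type of a finite complex.
\end{thm}

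Sparse representations exist for every $\g$ and $\theta$. So for these ideals, \emph{the quotient is tame for all Anosov representations of torsion-free groups if and only if the ideal is slim}. This covers all the maximal domains described in \cite[Theorem 7.5]{CS}.

Invariance under deformation can also fail without slimness, already for the symmetric space drawn in \cite[Figure 1]{CS}.

\begin{thm}[See Subsection \ref{subsec: conics}]\label{thm: conics}
Let $\x=\SL_3(\rr)/\mathsf{SO}(2,1)$ be the space of smooth real conics and $\bfi$ the ideal consisting of the unique minimal position. For a Hitchin representation $\rho$, the quotient $\Gamma\backslash\Omega_\rho^{\bfi}$ has finitely many connected components if and only if $\rho$ is Fuchsian.
\end{thm}

Finally we consider Clifford--Klein forms, that is, the case $\Omega=\x$. Here no finiteness of orbits is needed, and $\h$ need not be reductive. Let $\mu$ be the Cartan projection, and let $\cone_\rho$ and $\cone_\h$ be the asymptotic cones of $\mu(\rho(\Gamma))$ and $\mu(\h)$. The action on $\x$ is \emph{sharp} if these cones meet only at $0$. This is a quantitative form of the properness criterion of Benoist \cite{Ben1} and Kobayashi \cite{Kob}. It was introduced in \cite{KK}, and it holds for all compact quotients by \cite{KT}. Let $\cone_\rho^\theta$ be the closed convex hull of $\w_{\Delta\setminus\theta}\cdot\cone_\rho$, where $\w_{\Delta\setminus\theta}$ is the Weyl group of the Levi factor of $\p_\theta$.

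\begin{thm}[See Theorem \ref{thm: general}]\label{thm: CK}
Let $\Gamma$ be a torsion-free word hyperbolic group. The $\theta$-Anosov representations $\rho:\Gamma\to\g$ with $\cone_\rho^\theta\cap\cone_\h=\{0\}$ form an open set. For each of them $\rho(\Gamma)\backslash\x$ is a tame manifold, whose diffeomorphism type depends only on the connected component of $\rho$ in this set.

In particular, $\rho(\Gamma)\backslash\x$ is tame whenever $\rho$ is Zariski dense, Borel Anosov and acts sharply.
\end{thm}

The last sentence holds because in that case $\cone_\rho$ is convex \cite{Ben2}, so $\cone_\rho^\Delta=\cone_\rho$. When $\h$ is compact the condition on cones is empty, and we recover the tameness theorems for $\Gamma\backslash\g/\ko$ and $\Gamma\backslash\g$ of \cite{KL,GKW,GGKW2}.

\subsection{Outline of the proof}

Theorems \ref{thm: balanced} and \ref{thm: CK} both follow from a reduction theory for Anosov representations, Theorem \ref{thm: siegel}. It provides a closed semialgebraic set $D\subset\x$ whose translates cover the domain, and which meets only finitely many of them. This remains true after thickening $D$ by a neighborhood of the identity in $\g$, and after perturbing $\rho$. We call $D$ a \emph{Siegel set}. It is in general not compact.

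Semialgebraicity gives tameness, since it yields a proper function on the quotient with finitely many critical values. The uniform thickening gives invariance, since it makes the vector field in Ehresmann's argument complete. The first step is in the spirit of the use of definable fundamental sets for arithmetic quotients by Bakker--Klingler--Tsimerman \cite{BKT}. Semialgebraic geometry also enters \cite{GGKW2}, after a compactification has been found.

The natural candidates for $D$ are Dirichlet domains. By work of Davalo--Riestenberg \cite{DR}, these can have infinitely many sides even when $\x$ is Riemannian. We use half-spaces instead, which play the role of the crooked half-spaces of Drumm \cite{Dru}. We do not describe them explicitly. We take a semialgebraic semigroup $\sg\subset\g$ of strongly contracting elements, and we compare how close the backward and the forward $\sg$-orbits of a point come to the origin of $\x$. The idea of comparing past and future is borrowed from Geroch's time functions \cite{Ger}. The two regions where one or the other is closer cover $\x$, and $\sg$ pushes the first one off the second. This is where slimness is used.

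Placing a copy of these half-spaces at the midpoint of each long edge of $\Gamma$, every $x\in\x$ orients the edges. Two edges leaving a vertex in opposite directions never both point outwards. Hence the arrows either lead to a point of $\partial\Gamma$, in which case $x$ lies outside the domain, or they lead to a bounded region of $\Gamma$. The set $D$ consists roughly of the points whose arrows lead to the identity.

For Theorem \ref{thm: wild}, the sets removed for two distinct limit flags intersect. Near such an intersection we find cycles in the domain that link both sets. They detect a homology group which is not finitely generated over the group ring.

\subsection{Final remarks and future directions}

For $\theta\neq\Delta$ the hypothesis of Theorem \ref{thm: CK} is a priori stronger than sharpness. We do not know whether every sharp action of an Anosov group has a tame quotient. For an ideal which is not slim, we do not determine all the representations with tame quotient. Such representations exist, as the anti-de Sitter manifolds of Mess \cite{Mes} show. Our results say nothing new about the existence of compact quotients.

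Semialgebraicity is used only for tameness. The proofs of the statements on deformations work for any closed subgroup $\h$, with any continuous proper $\ko$-invariant function on $\x$ in place of the one chosen below.

\subsection{Organization of the paper}

Section \ref{sec: prelim} fixes notation. Section \ref{sec: thick} puts ideals and limit cones in a common framework. We construct half-spaces in Section \ref{sec: half} and Siegel sets in Section \ref{sec: siegel}. Theorems \ref{thm: balanced} and \ref{thm: CK} are proved in Section \ref{sec: tame}. Theorems \ref{thm: wild} and \ref{thm: conics} are proved in Section \ref{sec: wild}, which can be read directly after Section \ref{sec: thick}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Semialgebraic homogeneous spaces}

The group $\g$ is linear, connected and semisimple, with finite center and no compact factors. We fix a maximal compact subgroup $\ko$. By \cite[Proposition 1.2 and \S2]{Sun}, we may regard $\x=\g/\h$ as a closed smooth semialgebraic submanifold of a Euclidean space, on which the action of $\g$ is smooth and semialgebraic. The function
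\[
\|x\|:=\max_{k\in\ko}|kx|
\]
on $\x$ is continuous, proper, $\ko$-invariant and semialgebraic. We use freely the Tarski--Seidenberg theorem and the other basic properties of semialgebraic sets \cite{BCR}.

\subsection{Flags and contraction}

Let $\liea^+\subset\liea$ be a closed Weyl chamber, $\mu:\g\to\liea^+$ the Cartan projection, $w_0$ the longest element of the Weyl group and $\iota=-w_0$. Let $\eta_+\in\f$ be the flag fixed by $\p_\theta$, and let $\eta_-:=w_0\eta_+$. The group $\g$ acts transitively on pairs of transverse flags, and $(\eta_-,\eta_+)$ is such a pair. An element of $\ko$ which exchanges $\eta_+$ and $\eta_-$ will be called a \emph{flip}. We fix a $\ko$-invariant semialgebraic distance $d$ on $\f$.

Suppose that $g=k\exp(\mu(g))l$ with $k,l\in\ko$, and that $g$ has a \emph{$\theta$-gap}, meaning that $\alpha(\mu(g))>0$ for all $\alpha\in\theta$. Then the flags
\[
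U(g):=k\eta_+\qquad\text{and}\qquad S(g):=l^{-1}\eta_-=U(g^{-1})
\]
are well defined. A sequence $(g_n)$ is \emph{$\theta$-divergent} if $\alpha(\mu(g_n))\to\infty$ for all $\alpha\in\theta$. The following is standard (see \cite{KLP1} or \cite[Appendix A]{BPS}). The last two items follow from the first by passing to subsequences.

\begin{lem}\label{lem: contraction}
Let $(g_n)$ be $\theta$-divergent.
\begin{enumerate}
\item If $U(g_n)\to\xi_+$ and $S(g_n)\to\xi_-$, then $g_n$ converges to the constant map $\xi_+$, locally uniformly on the set of flags transverse to $\xi_-$.
\item If $V\subset\f$ has non-empty interior, then $d(U(g_n),g_nV)\to0$.
\item If $U(g_n)\to\xi$, $h\in\g$ and $(h_n)$ is bounded, then $U(hg_nh_n)\to h\xi$.
\end{enumerate}
\end{lem}

\subsection{Gauges}

By Tits \cite{Tit}, for each $\alpha\in\Delta$ there is a proximal irreducible representation $\tau_\alpha$ of $\g$ whose highest weight $\chi_\alpha$ is a positive integer multiple of the fundamental weight of $\alpha$. For a suitable Euclidean norm, $\log\|\tau_\alpha(g)\|=\chi_\alpha(\mu(g))$.

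A linear form $\psi=\sum_\alpha a_\alpha\chi_\alpha$ on $\liea$ is \emph{admissible} if $a_\beta\leq0$ for all $\beta\in\Delta\setminus\theta$. Equivalently, $\langle\psi,\beta\rangle\leq0$ for all such $\beta$. It is \emph{rational} if all $a_\alpha$ are rational. The roots in $\theta$ are admissible and rational.

\begin{dfn}
A \emph{gauge} is a function on $\g$ of the form
\[
\ell(g)=\min_{\psi\in\Psi}\psi(\mu(g)),
\]
where $\Psi$ is a finite $\iota$-invariant set of admissible rational forms containing $\theta$. The \emph{standard gauge} is the one with $\Psi=\theta$.
\end{dfn}

A gauge satisfies $\ell(1)=0$ and $\ell(g^{-1})=\ell(g)$, and it is bi-$\ko$-invariant. It changes by a bounded amount under multiplication by bounded elements. The function $e^{\ell}$ is semialgebraic. Every sequence with $\ell(g_n)\to\infty$ is $\theta$-divergent.

\begin{lem}\label{lem: product}
Let $Q$ be a compact set of transverse pairs of flags. There is $c\geq0$ such that
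\[
\ell(gh)\geq\ell(g)+\ell(h)-c
\]
whenever $g$ and $h$ have $\theta$-gaps and $(S(g),U(h))\in Q$.
\end{lem}

\begin{proof}
For every $\alpha\in\Delta$ we have $\|\tau_\alpha(gh)\|\leq\|\tau_\alpha(g)\|\,\|\tau_\alpha(h)\|$. For $\alpha\in\theta$, the flag $U(h)$ determines the major axis of the image of the unit ball under $\tau_\alpha(h)$. The flag $S(g)$ determines the hyperplane orthogonal to the direction most expanded by $\tau_\alpha(g)$. The angle between this axis and this hyperplane is bounded below on $Q$. So for $\alpha\in\theta$ the reverse inequality also holds, up to a constant factor. Admissibility now gives $\psi(\mu(gh))\geq\psi(\mu(g))+\psi(\mu(h))-c$ for each $\psi\in\Psi$.
\end{proof}

\subsection{Anosov representations}

Let $\Gamma$ be an infinite finitely generated group with word length $|\cdot|$. A representation $\rho:\Gamma\to\g$ is \emph{$\ell$-Anosov} if there are $c,C>0$ with $\ell(\rho(\gamma))\geq c|\gamma|-C$ for all $\gamma\in\Gamma$. For the standard gauge this is the definition of a \emph{$\theta$-Anosov} representation, and every $\ell$-Anosov representation is $\theta$-Anosov. \emph{Borel Anosov} means $\Delta$-Anosov.

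We use the following facts \cite{Lab,GW,GGKW1,KLP2,BPS}. If $\rho$ is $\theta$-Anosov, then $\Gamma$ is word hyperbolic. There is a continuous equivariant map $\xi_\rho:\partial\Gamma\to\f$ sending distinct points to transverse flags, and
\begin{equation}\label{eq: limit}
\gamma_n\to z\in\partial\Gamma\quad\Longrightarrow\quad U(\rho(\gamma_n))\to\xi_\rho(z).
\end{equation}
The image of $\xi_\rho$ is the limit set $\Lambda_\rho$. The $\theta$-Anosov representations form an open subset of $\Hom(\Gamma,\g)$.

We write $(b|c)_a$ for the Gromov product in $\Gamma$. We fix $\delta>0$ such that, for all $a,b,c,e\in\Gamma$,
\begin{equation}\label{eq: delta}
(b|c)_a\geq\min\{(b|e)_a,(e|c)_a\}-\delta .
\end{equation}

\section{Thickenings}\label{sec: thick}

\subsection{Definitions}

A \emph{thickening} is a closed, semialgebraic, $\p_\theta$-invariant subset $T\subset\x$, possibly empty. We write $T(g\eta_+):=gT$, and $T(V):=\bigcup_{\xi\in V}T(\xi)$ for $V\subset\f$. The set of pairs $(\xi,x)$ with $x\in T(\xi)$ is closed, so $T(V)$ is closed whenever $V$ is. For a $\theta$-Anosov representation $\rho$ we set
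\[
\Omega_\rho^T:=\x\setminus T(\Lambda_\rho).
\]

\begin{dfn}\label{dfn: fat}
A thickening $T$ is \emph{slim} if $T(\xi)\cap T(\xi')=\emptyset$ for all transverse $\xi,\xi'$. It is \emph{$\ell$-fat} if, whenever
\[
\ell(g_n)\to\infty,\quad U(g_n)\to\xi_+,\quad S(g_n)\to\xi_-,\quad x_n\to x,\quad g_nx_n\to x',
\]
we have $x\in T(\xi_-)$ or $x'\in T(\xi_+)$. It is \emph{$\ell$-balanced} if it is both.
\end{dfn}

\subsection{Ideals}\label{subsec: ideals}

In this subsection there are finitely many relative positions. They correspond to the $\p_\theta$-orbits in $\x$. An ideal $\bfi$ defines the thickening $T_\bfi:=\{x:\pos(\eta_+,x)\in\bfi\}$, which is slim exactly when $\bfi$ is. We have $\Omega_\rho^{T_\bfi}=\Omega_\rho^\bfi$.

The ideal is \emph{fat} if every position outside $\bfi$ is transversely related to one in $\bfi$. By \cite[Corollary 3.9]{CS},
\begin{equation}\label{eq: upward}
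\bfp\leftrightarrow\bfp'\ \text{ and }\ \bfp'\leq\bfp''\quad\Longrightarrow\quad\bfp\leftrightarrow\bfp''.
\end{equation}
If a Cartan involution preserves $\h$, then $w_0$ induces an order preserving involution of the set of positions, and $\bfp\leftrightarrow w_0\bfp$ for all $\bfp$ \cite[Proposition 3.7 and Corollary 3.10]{CS}. In this case $\bfi$ is \emph{$w_0$-fat} if it contains $\bfp$ or $w_0\bfp$ for each minimal position $\bfp$.

The next lemma is the argument of \cite[Lemma 6.2 and Theorem 6.3]{CS}. We repeat it because we need it for sequences which do not lie in a discrete group.

\begin{lem}\label{lem: ideals}
If $\bfi$ is fat or $w_0$-fat, then $T_\bfi$ is $\ell$-fat for the standard gauge.
\end{lem}

\begin{proof}
With the notation of Definition \ref{dfn: fat}, put $\bfp_-:=\pos(\xi_-,x)$ and $\bfp_+:=\pos(\xi_+,x')$. Let $\bfp\leftrightarrow\bfp_-$, and choose $\xi$ transverse to $\xi_-$ with $\pos(\xi,x)=\bfp$. Write $x_n=u_nx$ with $u_n\to1$. Then $g_nu_n\cdot(\xi,x)\to(\xi_+,x')$, so $\bfp_+\leq\bfp$.

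If $\bfi$ is fat and $\bfp_-\notin\bfi$, we can take $\bfp\in\bfi$, and then $\bfp_+\in\bfi$.

If $\bfi$ is $w_0$-fat, choose a minimal $\bfp_0\leq\bfp_-$. By \eqref{eq: upward} we can take $\bfp=w_0\bfp_0$, which is minimal. Hence $\bfp_+=w_0\bfp_0$. The same argument for $g_n^{-1}$ shows that $\bfp_-$ is minimal, so $\bfp_-=\bfp_0$. Thus $\bfp_-$ or $\bfp_+$ is in $\bfi$.
\end{proof}

\begin{ex}\label{ex: symmetric}
Let $\x$ be symmetric, let $\theta=\Delta$, and assume that a Cartan subspace of $\h$ contains an element which is regular in $\g$. By \cite[Corollary 3.16]{CS}, two minimal positions $\bfp,\bfp'$ are transversely related exactly when $\bfp'=w_0\bfp$. A minimal $w_0$-fat ideal consists of one element from each $w_0$-orbit of minimal positions. So these ideals are all balanced if $w_0$ fixes no minimal position, and none of them is slim otherwise.
\end{ex}

\subsection{Limit cones}

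We now drop the finiteness assumption and consider the empty thickening, which is trivially slim.

\begin{lem}\label{lem: cones}
Let $\rho$ be $\theta$-Anosov with $\cone_\rho^\theta\cap\cone_\h=\{0\}$. There is a gauge $\ell$ such that $\rho$ is $\ell$-Anosov, the empty thickening is $\ell$-fat, and every $\ell$-Anosov representation $\rho'$ satisfies $\cone_{\rho'}^\theta\cap\cone_\h=\{0\}$.
\end{lem}

\begin{proof}
If $\psi$ is admissible, $v\in\liea^+$ and $w\in\w_{\Delta\setminus\theta}$, then
\begin{equation}\label{eq: antidominant}
\psi(wv)\geq\psi(v),
\end{equation}
because $v-wv$ is a non-negative combination of the coroots of $\Delta\setminus\theta$. Moreover every $\w_{\Delta\setminus\theta}$-orbit of linear forms contains an admissible one.

Let $v\in\cone_\h\setminus\{0\}$, and choose a form $\psi$ which is non-negative on $\cone_\rho^\theta$ and negative at $v$. By \eqref{eq: antidominant} we may take $\psi$ admissible. Adding a small multiple of a root in $\theta$ makes $\psi$ positive on $\cone_\rho\setminus\{0\}$, and we may then perturb it to be rational. By compactness, finitely many such forms are enough for each $v\in\cone_\h\setminus\{0\}$ to be negative for one of them. Let $\Psi$ consist of these forms, their images under $\iota$, and $\theta$.

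The cone $\cone_\rho$ is $\iota$-invariant, so all forms in $\Psi$ are positive on $\cone_\rho\setminus\{0\}$. Since $\|\mu(\rho(\gamma))\|$ grows linearly in $|\gamma|$, the representation $\rho$ is $\ell$-Anosov.

If $g_n\to\infty$, $x_n\to x$ and $g_nx_n\to x'$, then $\mu(g_n)$ stays at bounded distance from $\mu(\h)$. Hence $\ell(g_n)\to-\infty$. This shows that the empty thickening is $\ell$-fat.

Finally, if $\rho'$ is $\ell$-Anosov, then each $\psi\in\Psi$ is non-negative on $\cone_{\rho'}$, hence on $\cone_{\rho'}^\theta$ by \eqref{eq: antidominant}. So $\cone_{\rho'}^\theta\cap\cone_\h=\{0\}$.
\end{proof}

\section{Half-spaces}\label{sec: half}

In this section and the next, $\ell$ is a gauge and $T$ is an $\ell$-balanced thickening.

\subsection{A semigroup}

Let $V_\pm\subset\f$ be the closed balls of radius $2r$ around $\eta_\pm$. We take $r$ so small that every flag of $V_+$ is transverse to every flag of $V_-$. Let $W_\pm$ be the closed balls of radius $r$ around $\eta_\pm$. For $L\geq1$ define the semialgebraic set
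\[
\sg:=\{s\in\g:\ \ell(s)\geq L,\quad sV_+\subset W_+,\quad s^{-1}V_-\subset W_-\}.
\]
By Lemma \ref{lem: contraction}(2), if $L$ is large then
\begin{equation}\label{eq: poles}
U(s)\in V_+\quad\text{and}\quad S(s)\in V_-\qquad\text{for all }s\in\sg.
\end{equation}
We fix such an $L$, with also $L\geq c+1$, where $c$ is the constant of Lemma \ref{lem: product} for $Q=V_-\times V_+$. Put $\sg^1:=\sg\cup\{1\}$. Then $\sg$ is a semigroup, and
\begin{equation}\label{eq: growth}
\ell(ts)\geq\ell(s)+1\quad\text{and}\quad\ell(st)\geq\ell(s)+1\qquad\text{for }t\in\sg,\ s\in\sg^1.
\end{equation}

A \emph{chain} is a sequence $(g_n)_{n\geq0}$ in $\g$ with $g_n^{-1}g_{n+1}\in\sg$ for all $n$. For a chain, $\ell(g_0^{-1}g_n)\geq n$, and the compact sets $g_nV_+$ are nested. By \eqref{eq: poles} and Lemma \ref{lem: contraction}, they shrink to a single flag, which is the limit of $U(g_n)$. We call it the \emph{endpoint} of the chain.

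\subsection{Construction of the half-spaces}

\begin{prop}\label{prop: half}
There are semialgebraic sets $\hs_+,\hs_-\subset\x$ with the following properties.
\begin{enumerate}
\item We have $\hs_+\cup\hs_-=\x$, and every flip exchanges $\hs_+$ and $\hs_-$.
\item For all $t\in\sg$ we have $t\hs_+\cap\hs_-=\emptyset$.
\item If $(g_n)$ is a chain with endpoint $\xi$, then $\bigcap_ng_n\hs_+=T(\xi)$.
\end{enumerate}
\end{prop}

The sets $A_\pm:=T(V_\pm)$ are semialgebraic, and they are disjoint because $T$ is slim. For $s\in\sg$ we have $sA_+\subset A_+$ and $s^{-1}A_-\subset A_-$. Fatness is used only through the following lemma.

\begin{lem}\label{lem: key}
Let $x\in\x$, and let $s_n\in\sg$ satisfy $\ell(s_n)\to\infty$ and $U(s_n)\to\xi$. If the points $s_n^{-1}x$ are bounded and lie outside $A_-$, then $x\in T(\xi)$.
\end{lem}

\begin{proof}
We may assume that $y_n:=s_n^{-1}x\to y$ and $S(s_n)\to\xi_-$. By Lemma \ref{lem: contraction}(2), $\xi_-$ lies in $W_-$, hence in the interior of $V_-$. Write $y_n=u_ny$ with $u_n\to1$. If $y\in T(\xi_-)$, then $y_n\in T(u_n\xi_-)\subset A_-$ for large $n$, contrary to the hypothesis. So $y\notin T(\xi_-)$, and $\ell$-fatness gives $x\in T(\xi)$.
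\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: half}]
With the convention $\inf\emptyset=\infty$, define
\begin{align*}
f_+(x)&:=\inf\{\|s^{-1}x\|+e^{-\ell(s)}:\ s\in\sg^1,\ s^{-1}x\notin A_-\},\\
f_-(x)&:=\inf\{\|sx\|+e^{-\ell(s)}:\ s\in\sg^1,\ sx\notin A_+\}.
\end{align*}
Then $f_+(x)=\infty$ exactly when $x\in A_-$, and $f_-(x)=\infty$ exactly when $x\in A_+$. Set
\[
\hs_+:=\{f_+\leq f_-\}\qquad\text{and}\qquad\hs_-:=\{f_-\leq f_+\}.
\]
These sets are semialgebraic and cover $\x$. Since $A_+\cap A_-=\emptyset$, we have $A_\pm\subset\hs_\pm$ and $A_\pm\cap\hs_\mp=\emptyset$. A flip $w$ exchanges $A_+$ and $A_-$, and the map $s\mapsto w^{-1}s^{-1}w$ preserves $\sg$ and $\ell$. Hence $f_\pm(wx)=f_\mp(x)$. This proves (1).

Let $t\in\sg$. If $s$ competes in the infimum defining $f_+(x)$, then $ts$ competes in the one defining $f_+(tx)$. If $s$ competes for $f_-(tx)$, then $st$ competes for $f_-(x)$. By \eqref{eq: growth},
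\begin{equation}\label{eq: monotone}
f_+(tx)\leq f_+(x)\qquad\text{and}\qquad f_-(x)\leq f_-(tx).
\end{equation}

To prove (2), let $x\in\hs_+$. If $x\in A_+$, then $tx\in A_+$, so $tx\notin\hs_-$. Suppose now that $x\notin A_+$. Since also $x\notin A_-$, the value $f_+(x)$ is finite. Let $(s_n)$ be a minimizing sequence for it. If $\ell(s_n)$ were unbounded, Lemma \ref{lem: key} applied to a subsequence would give $x\in T(V_+)=A_+$. So $\ell(s_n)\leq R$ for some $R$. Using the competitors $ts_n$ and \eqref{eq: growth}, we get
\[
f_+(tx)\leq f_+(x)-(1-e^{-1})e^{-R}<f_+(x)\leq f_-(x)\leq f_-(tx).
\]
Thus $tx\notin\hs_-$.

We turn to (3). Since $\xi\in g_nV_+$, we have $T(\xi)\subset g_nA_+\subset g_n\hs_+$ for all $n$. Conversely, let $x\in\bigcap_ng_n\hs_+$. If $x\in g_nA_+=T(g_nV_+)$ for all $n$, then $x\in T(\xi)$, because $g_nV_+$ shrinks to $\xi$. Otherwise we may discard the first terms of the chain and translate, so that $g_0=1$ and $x\notin A_+$. Then $g_n\in\sg$ for $n\geq1$, and \eqref{eq: monotone} gives
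\[
f_+(g_n^{-1}x)\leq f_-(g_n^{-1}x)\leq f_-(x)<\infty.
\]
So there are $s_n\in\sg^1$ such that the points $(g_ns_n)^{-1}x$ are bounded and lie outside $A_-$. We have $g_ns_n\in\sg$ and $\ell(g_ns_n)\geq n$. Also $U(g_ns_n)\to\xi$, because $g_ns_nV_+\subset g_nV_+$. Lemma \ref{lem: key} gives $x\in T(\xi)$.
\end{proof}

\section{Siegel sets}\label{sec: siegel}

The goal of this section is the following theorem. The group $\Gamma$ may have torsion.

\begin{thm}\label{thm: siegel}
Let $T$ be an $\ell$-balanced thickening and $\rho_0:\Gamma\to\g$ an $\ell$-Anosov representation. There exist a closed semialgebraic set $D\subset\x$, an open semialgebraic neighborhood $O$ of $1$ in $\g$, a finite set $F\subset\Gamma$ and a neighborhood $\mathcal U$ of $\rho_0$ in $\Hom(\Gamma,\g)$ such that every $\rho\in\mathcal U$ is $\ell$-Anosov and satisfies
\begin{enumerate}
\item $\rho(\Gamma)D=\rho(\Gamma)OD=\Omega_\rho^T$;
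\item $\rho(\gamma)OD\cap OD=\emptyset$ for all $\gamma\notin F$.
\end{enumerate}
\end{thm}

\subsection{Midpoint frames}

For each $\gamma\in\Gamma$ such that $\rho_0(\gamma)$ has a $\theta$-gap, choose a decomposition $\rho_0(\gamma)=k\exp(\mu(\rho_0(\gamma)))l$ with $k,l\in\ko$, and put
\[
m_\gamma:=k\exp\big(\tfrac12\mu(\rho_0(\gamma))\big).
\]
Then $U(m_\gamma)=U(\rho_0(\gamma))$, $S(m_\gamma)=\eta_-$ and $\ell(m_\gamma)=\frac12\ell(\rho_0(\gamma))$. A different choice multiplies $m_\gamma$ on the right by an element of $\ko$ which centralizes $\mu(\rho_0(\gamma))$, and hence fixes $\eta_+$ and $\eta_-$. Computing with the decomposition of $\rho_0(\gamma)^{-1}$ obtained by inverting the one above, we find that
\begin{equation}\label{eq: flip}
\rho_0(\gamma)\,m_{\gamma^{-1}}=m_\gamma w_\gamma\qquad\text{for some flip }w_\gamma.
\end{equation}

Fix a compact semialgebraic neighborhood $B$ of $1$ in $\g$, invariant under inversion and under conjugation by $\ko$. We take it so small that $B^4\eta_\pm$ lies in the interior of $W_\pm$, and that all flags of $B^4V_\pm$ are transverse to $\eta_\mp$.

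\begin{lem}\label{lem: transition}
There is an integer $N\geq1$ such that
\[
B^4\,(w\,m_\gamma^{-1}m_{\gamma'})\,B^4\subset\sg
\]
for every flip $w$ and all $\gamma,\gamma'\in\Gamma$ with $|\gamma|,|\gamma'|\geq N$ and $(\gamma|\gamma')_1\leq\delta$.
\end{lem}

\begin{proof}
Suppose that the inclusion fails for sequences $\gamma_n,\gamma_n'\to\infty$ and flips $w_n$. We may assume that $w_n$ converges, and that $\gamma_n\to z$ and $\gamma_n'\to z'$ in $\partial\Gamma$. Since the Gromov products are bounded, $z\neq z'$. By \eqref{eq: limit}, the flags $S(m_{\gamma_n}^{-1})=U(\rho_0(\gamma_n))$ and $U(m_{\gamma_n'})$ converge to the transverse flags $\xi_{\rho_0}(z)$ and $\xi_{\rho_0}(z')$. Put $t_n:=w_nm_{\gamma_n}^{-1}m_{\gamma_n'}$. Lemma \ref{lem: product} gives $\ell(t_n)\to\infty$.

Now apply Lemma \ref{lem: contraction}(1) twice. The maps $m_{\gamma_n'}$ converge to $\xi_{\rho_0}(z')$ on the flags transverse to $\eta_-$, and the maps $m_{\gamma_n}^{-1}$ converge to $\eta_-$ near $\xi_{\rho_0}(z')$. Hence $t_n\to\eta_+$ locally uniformly on the flags transverse to $\eta_-$. In the same way, $t_n^{-1}\to\eta_-$ locally uniformly on the flags transverse to $\eta_+$. By the choice of $B$, we get $B^4t_nB^4\subset\sg$ for large $n$, a contradiction.
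\end{proof}

\subsection{Orienting the edges}

Let $E:=\{\gamma\in\Gamma:N\leq|\gamma|<2N\}$. An \emph{edge} is a pair $(a,b)\in\Gamma^2$ with $a^{-1}b\in E$. Let $\mathcal U$ be a neighborhood of $\rho_0$ consisting of $\theta$-Anosov representations $\rho$ such that
\begin{equation}\label{eq: nbhd}
\rho(a)m_\gamma\in\rho_0(a)m_\gamma B\qquad\text{for all }|a|<4N\text{ and }\gamma\in E.
\end{equation}
For $\rho\in\mathcal U$, an edge $(a,b)$ and an integer $j\geq0$, define
\[
g_\rho(a,b):=\rho(a)\,m_{a^{-1}b}\qquad\text{and}\qquad\hs_\rho^j(a,b):=g_\rho(a,b)\,B^j\hs_+ .
\]
These sets increase with $j$, and they are equivariant under $\Gamma$. One may read $x\in\hs_\rho^j(a,b)$ as saying that $x$ orients the edge from $a$ to $b$, with tolerance $j$.

\begin{lem}\label{lem: edges}
Let $\rho\in\mathcal U$.
\begin{enumerate}
\item For every edge $(a,b)$ we have $\hs_\rho^0(a,b)\cup\hs_\rho^1(b,a)=\x$.
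\item If $(b,a)$ and $(b,c)$ are edges with $(a|c)_b\leq\delta$, then $\hs_\rho^4(b,a)\cap\hs_\rho^4(b,c)=\emptyset$.
\item Under the same assumption, $g_\rho(a,b)^{-1}g_\rho(b,c)\in\sg$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\gamma:=a^{-1}b$. By \eqref{eq: flip} and \eqref{eq: nbhd}, there is $u\in B$ with
\begin{equation}\label{eq: reverse}
g_\rho(b,a)=g_\rho(a,b)\,w_\gamma u.
\end{equation}
Hence $\hs_\rho^1(b,a)$ contains $g_\rho(a,b)w_\gamma\hs_+=g_\rho(a,b)\hs_-$. This proves (1).

Put $\gamma':=b^{-1}c$, so that $(\gamma^{-1}|\gamma')_1\leq\delta$. Let
\[
t:=w_\gamma\,g_\rho(b,a)^{-1}g_\rho(b,c)=w_\gamma\,m_{\gamma^{-1}}^{-1}m_{\gamma'}.
\]
By Lemma \ref{lem: transition}, $B^4tB^4\subset\sg$. The element $w_\gamma g_\rho(b,a)^{-1}$ maps the two sets in (2) to $B^4\hs_-$ and $tB^4\hs_+$, which are disjoint by Proposition \ref{prop: half}(2). Finally, \eqref{eq: reverse} shows that $g_\rho(a,b)^{-1}g_\rho(b,c)\in Bt$. This proves (3).
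\end{proof}

\subsection{Proof of Theorem \ref{thm: siegel}}

Call a finite or infinite sequence $(a_0,a_1,\dots)$ \emph{straight} if its terms lie in this order on a geodesic and consecutive terms form edges. Any two elements at distance at least $nN$, where $n\geq1$, are joined by a straight sequence with at least $n$ edges. Every point of $\partial\Gamma$ is the limit of a straight sequence starting at $1$.

By Lemma \ref{lem: edges}(3) and \eqref{eq: growth}, a straight sequence from $1$ to $a$ with $n$ edges satisfies $\ell\big(g_\rho(a_0,a_1)^{-1}g_\rho(a_{n-1},a_n)\big)\geq n-1$. This element differs from $\rho(a)$ by bounded factors. Hence every $\rho\in\mathcal U$ is $\ell$-Anosov.

There are finitely many straight triples $(1,a,b)$, and they satisfy $|b|<4N$. Define
\[
D_0:=\bigcap_{(1,a,b)\text{ straight}}\hs_{\rho_0}^2(b,a)\qquad\text{and}\qquad D:=\overline{D_0}.
\]
Let $O$ be an open semialgebraic neighborhood of $1$, invariant under inversion, such that $O^2g_{\rho_0}(b,a)\subset g_{\rho_0}(b,a)B$ for all these triples. Then $OD\subset O^2D_0$. Using \eqref{eq: nbhd}, we obtain for every $\rho\in\mathcal U$ that
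\begin{equation}\label{eq: sandwich}
\bigcap_{(1,a,b)\text{ straight}}\hs_\rho^1(b,a)\ \subset\ D\ \subset\ OD\ \subset\bigcap_{(1,a,b)\text{ straight}}\hs_\rho^4(b,a).
\end{equation}
From now on we fix $\rho\in\mathcal U$ and omit it from the notation for half-spaces.

\medskip
\noindent\emph{Step 1: the translates of $D$ cover $\Omega_\rho^T$.}
Let $x\notin\rho(\Gamma)D$. By \eqref{eq: sandwich} and equivariance, each $a\in\Gamma$ is the first term of a straight triple $(a,b,c)$ with $x\notin\hs^1(c,b)$. Lemma \ref{lem: edges}(1) gives $x\in\hs^0(b,c)$. Then Lemma \ref{lem: edges}(2) gives $x\notin\hs^1(b,a)$, and so $x\in\hs^0(a,b)$.

Starting from $a_0=1$, we thus find straight triples $(a_n,a_{n+1},c_n)$ with
\[
x\in\hs^0(a_n,a_{n+1})\cap\hs^0(a_{n+1},c_n)\qquad\text{for all }n\geq0.
\]
The sets $\hs^0(a_{n+1},c_n)$ and $\hs^0(a_{n+1},a_{n+2})$ both contain $x$, so $(c_n|a_{n+2})_{a_{n+1}}>\delta$ by Lemma \ref{lem: edges}(2). Since $(a_n|c_n)_{a_{n+1}}=0$, inequality \eqref{eq: delta} forces $(a_n|a_{n+2})_{a_{n+1}}\leq\delta$. By Lemma \ref{lem: edges}(3), the elements $g_n:=g_\rho(a_n,a_{n+1})$ form a chain.

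Let $\xi$ be its endpoint. By Proposition \ref{prop: half}(3), $x\in T(\xi)$. The elements $\rho(a_n)^{-1}g_n$ take finitely many values, so $a_n\to\infty$ and $U(\rho(a_n))\to\xi$. By \eqref{eq: limit}, $\xi\in\Lambda_\rho$. Hence $x\notin\Omega_\rho^T$.

\medskip
\noindent\emph{Step 2: points of $OD$ orient distant edges towards $1$.}
Let $x\in OD$, and let $(a_0,a_1,\dots)$ be straight with $a_0=1$. We claim that
\begin{equation}\label{eq: inward}
x\notin\hs^4(a_i,a_{i+1})\qquad\text{for all }i\geq2.
\end{equation}
Indeed, $x\in\hs^4(a_2,a_1)$ by \eqref{eq: sandwich}. If $x\in\hs^4(a_i,a_{i-1})$, then $x\notin\hs^4(a_i,a_{i+1})$ by Lemma \ref{lem: edges}(2), and then $x\in\hs^4(a_{i+1},a_i)$ by Lemma \ref{lem: edges}(1). The claim follows by induction.

\medskip
\noindent\emph{Step 3: $OD\subset\Omega_\rho^T$.}
Let $z\in\partial\Gamma$, and let $(a_n)$ be a straight sequence from $1$ to $z$. The elements $g_\rho(a_n,a_{n+1})$ form a chain with endpoint $\xi_\rho(z)$. By Proposition \ref{prop: half}(3), $T(\xi_\rho(z))\subset\hs^0(a_2,a_3)$. This set is disjoint from $OD$ by \eqref{eq: inward}. Together with Step 1, this proves item (1).

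\medskip
\noindent\emph{Step 4: finiteness.}
Let $F:=\{\gamma:|\gamma|<4N\}$, and suppose that $x\in OD\cap\rho(\gamma)OD$ with $\gamma\notin F$. Choose a straight sequence $(a_0,\dots,a_n)$ from $1$ to $\gamma$ with $n\geq4$. Apply \eqref{eq: sandwich}, translated by $\gamma$, to the straight triple $(a_n,a_{n-1},a_{n-2})$. It gives $x\in\hs^4(a_{n-2},a_{n-1})$. Since $n-2\geq2$, this contradicts \eqref{eq: inward}. Item (2) follows. \qed

\begin{rem}
If $\x$ is compact then so is $D$. Theorem \ref{thm: siegel} therefore contains the cocompactness theorem of \cite{KLP1} for balanced ideals in flag manifolds, for our self-opposite $\theta$.
\end{rem}

\section{Tameness and deformations}\label{sec: tame}

\subsection{Statement and proof of the result}

\begin{thm}\label{thm: general}
Let $\ell$ be a gauge, $T\subset\x$ an $\ell$-balanced thickening and $\Gamma$ an infinite word hyperbolic group. The set $\mathcal A$ of $\ell$-Anosov representations $\Gamma\to\g$ is open, and $\Omega_\rho^T$ is a domain of discontinuity for each $\rho\in\mathcal A$. Moreover:
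\begin{enumerate}
\item if $\Gamma$ is torsion-free, then $\Gamma\backslash\Omega_\rho^T$ is tame for all $\rho\in\mathcal A$;
\item if $\rho$ and $\rho'$ lie in the same connected component of $\mathcal A$, then there is a $(\rho,\rho')$-equivariant diffeomorphism $\Omega_\rho^T\to\Omega_{\rho'}^T$.
\end{enumerate}
\end{thm}

Theorem \ref{thm: balanced} follows by Lemma \ref{lem: ideals}. Theorem \ref{thm: CK} follows by Lemma \ref{lem: cones}, with $T=\emptyset$.

\begin{proof}
Fix $\rho_0\in\mathcal A$, and let $D,O,F,\mathcal U$ be given by Theorem \ref{thm: siegel}. Then $\mathcal U\subset\mathcal A$, so $\mathcal A$ is open. The set $OD$ is open, its translates cover the domain, and it meets only finitely many of them. So the action is properly discontinuous.

(1) The action is free, so $M:=\Gamma\backslash\Omega_{\rho_0}^T$ is a manifold. Every closed semialgebraic subset of a Euclidean space is the zero set of a semialgebraic $C^1$ function \cite[Theorem C.11]{vdDM}. Let $h_1$ and $h_2$ be such functions for $\x\setminus OD$ and for $D$. Then $\chi:=h_1^2/(h_1^2+h_2^2)$ is a semialgebraic $C^1$ function on $\x$ which equals $1$ on $D$ and vanishes outside $OD$. On $\Omega_{\rho_0}^T$ define the $\Gamma$-invariant function
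\[
\Phi(x):=\sum_{\gamma\in\Gamma}\chi(\rho_0(\gamma)^{-1}x)\,|\rho_0(\gamma)^{-1}x|^2.
\]
On $OD$, only the terms with $\gamma\in F$ contribute. So $\Phi$ is $C^1$, and its restriction to $OD$ is semialgebraic.

A semialgebraic $C^1$ function has finitely many critical values. Since $OD$ surjects onto $M$, the function induced by $\Phi$ on $M$ has finitely many critical values. It is also proper, because $D$ is closed in the ambient Euclidean space, $D$ surjects onto $M$, and $\Phi(x)\geq|x|^2$ on $D$.

After a fine $C^1$ approximation we obtain a smooth proper function on $M$, bounded below and without critical points outside a compact set. Its gradient flow shows that $M$ is diffeomorphic to the interior of a high sublevel set, which is a compact manifold with boundary.

(2) The space $\Hom(\Gamma,\g)$ is semialgebraic. So it is locally connected by semialgebraic paths, and these are piecewise smooth after reparametrization. It is therefore enough to treat a smooth path $(\rho_t)_{t\in[0,1]}$ in $\mathcal U$.

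Let $\Gamma$ act on $[0,1]\times\x$ by $\gamma\cdot(t,x)=(t,\rho_t(\gamma)x)$. The set
\[
\mathcal O:=\{(t,x):x\in\Omega_{\rho_t}^T\}=\Gamma\cdot([0,1]\times OD)
\]
is open. Let $\chi:\x\to[0,1]$ now be a smooth function which equals $1$ on $D$ and vanishes outside $OD$. On $\mathcal O$ set
\[
\phi(t,x):=\frac{\chi(x)}{\sum_\gamma\chi(\rho_t(\gamma)^{-1}x)}\qquad\text{and}\qquad Z:=\sum_{\gamma\in\Gamma}\gamma_*(\phi\,\partial_t).
\]
This is a smooth $\Gamma$-invariant vector field with $dt(Z)=1$. We have
\[
\gamma_*\partial_t=\partial_t+u_\gamma(t)\cdot x,\qquad\text{where }u_\gamma(t):=\Big(\frac{d}{dt}\rho_t(\gamma)\Big)\rho_t(\gamma)^{-1}\in\mathfrak g.
\]
So on $[0,1]\times OD$ we can write $Z=\partial_t+u(t,x)\cdot x$, where $u(t,x)$ is a convex combination of the $u_\gamma(t)$ with $\gamma\in F$. In particular $u$ is bounded in $\mathfrak g$.

Consider the trajectory $(t,x(t))$ through a point $(t_0,x_0)$ with $x_0\in D$. As long as $x(t)\in OD$, we have $x(t)=g(t)x_0$, where $g(t_0)=1$ and $\dot g(t)=u(t,x(t))g(t)$. Fix a compact neighborhood $O'\subset O$ of $1$. Since $u$ is bounded, there is $\varepsilon>0$, independent of $(t_0,x_0)$, such that $g(t)\in O'$ for $|t-t_0|\leq\varepsilon$. During this time $x(t)$ stays in the compact subset $O'x_0$ of $OD$. So the trajectory is defined for all $t\in[0,1]$ with $|t-t_0|\leq\varepsilon$.

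By invariance, the same $\varepsilon$ works at every point of $\mathcal O$. Hence all trajectories are defined on $[0,1]$, and the flow of $Z$ is the required equivariant diffeomorphism.
\end{proof}

\subsection{Examples}

We first describe the quotients for deformations of rank one lattices. For flag manifolds this is proved in \cite{AMTW}, and with Theorem \ref{thm: balanced} in hand the argument is the same.

\begin{cor}\label{cor: bundle}
Let $\mathsf L$ be a connected simple Lie group of real rank one with finite center, $\ko_{\mathsf L}$ a maximal compact subgroup and $\Gamma<\mathsf L$ a torsion-free uniform lattice. Let $\varphi:\mathsf L\to\g$ be a homomorphism such that $\rho_0:=\varphi|_\Gamma$ is $\theta$-Anosov, and let $\bfi$ be a balanced ideal. For every $\rho$ in the connected component of $\rho_0$ among $\theta$-Anosov representations, $\Gamma\backslash\Omega_\rho^\bfi$ is a smooth fiber bundle over $\Gamma\backslash\mathsf L/\ko_{\mathsf L}$.
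\end{cor}

\begin{proof}
By Theorem \ref{thm: balanced} we may assume $\rho=\rho_0$. Since $\Gamma$ is cocompact in $\mathsf L$, Lemma \ref{lem: contraction}(3) shows that $\mathsf L$ preserves $\Lambda_{\rho_0}$. So $\mathsf L$ acts on $\Omega_{\rho_0}^\bfi$, and it acts properly because $\Gamma$ does. By Abels' slice theorem \cite{Abe}, there is a smooth equivariant fibration $\Omega_{\rho_0}^\bfi\to\mathsf L/\ko_{\mathsf L}$. It descends to the quotients.
\end{proof}

\begin{ex}\label{ex: complementary}
Let $\x$ be as in Corollary \ref{cor: intro}, and put $n:=p+q$. The minimal positions correspond to the subsets of $\{1,\dots,n\}$ with $p$ elements, and $w_0$ acts by $i\mapsto n+1-i$ \cite[Example 3.17]{CS}. It has no fixed point exactly when $p$ and $q$ are odd.

By \cite[Theorem 7.5 and Example 7.6]{CS}, a maximal domain for a Zariski dense Borel Anosov representation has the form $\Omega_\rho^\bfi$ with $\bfi$ a $w_0$-fat ideal. By maximality we may take $\bfi$ minimal. Example \ref{ex: symmetric} and Theorems \ref{thm: balanced} and \ref{thm: wild} now give Corollary \ref{cor: intro}.

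When $p$ and $q$ are odd there are $2^{\binom np/2}$ minimal $w_0$-fat ideals. Corollary \ref{cor: bundle} applies to each of them on the whole Hitchin component.
\end{ex}

\begin{ex}
Let $\x=\g_0$ be a group manifold, with $\g=\g_0\times\g_0$. Let $\rho_1$ and $\rho_2$ be Borel Anosov representations into $\g_0$ of a torsion-free group. Suppose that some linear form $\psi$ and some $c,C>0$ satisfy
\[
\psi(\mu(\rho_1(\gamma)))-\psi(\mu(\rho_2(\gamma)))\geq c|\gamma|-C\qquad\text{for all }\gamma\in\Gamma.
\]
Then the convex hull of the limit cone of $(\rho_1,\rho_2)$ meets the diagonal only at $0$. By Theorem \ref{thm: CK}, the quotient of $\g_0$ is tame. When $\psi$ is a fundamental weight, this is a domination condition of the kind used in \cite{GGKW2}. Here $\psi$ need not be dominant.
\end{ex}

\section{Wild quotients}\label{sec: wild}

\subsection{Ideals which are not slim}\label{subsec: nonslim}

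In this subsection there are finitely many relative positions, and all homology and cohomology is singular with coefficients in $\ff$.

Let $Y$ be the $\p_\theta$-orbit in $\x$ corresponding to a position, and let $c$ be its codimension. The position is a \emph{cycle} if some class in $H^c(\x,\x\setminus\overline Y)$ restricts, near each point of $Y$, to the Thom class of $Y$. This holds for closed orbits, for complex algebraic varieties, and for Schubert varieties, the last by the Bott--Samelson resolution.

Sparse representations exist. Indeed, high powers of two generic loxodromic elements generate a Zariski dense Borel Anosov free group (see \cite{Ben2}). For any $\varepsilon>0$, if the powers are high enough, its limit set is covered for every $k$ by $4\cdot3^{k-1}$ sets of diameter $O(\varepsilon^k)$.

\begin{proof}[Proof of Theorem \ref{thm: wild}]
Write $T=T_\bfi$, $\Lambda=\Lambda_\rho$, $\Omega=\Omega_\rho^\bfi$ and $n=\dim\x$. No position of $\bfi$ is open. Otherwise it would be a cycle of codimension $0$, hence dense, and $\bfi$ would contain all positions.

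Among the pairs of transversely related positions in $\bfi$, choose one for which the sum $e=c_1+c_2$ of the codimensions is smallest. Let $Y_1,Y_2\subset\x$ be the corresponding orbits. Then $e\geq2$. By \eqref{eq: upward} both positions are maximal in $\bfi$, so they are cycles.

The Lie algebras of the stabilizers of two transverse flags span $\mathfrak g$. Hence their orbits in $\x$ meet transversally. It follows that $T(\eta_+)\cap T(\eta_-)$ is a finite union of submanifolds of dimension at most $n-e$.

Fix distinct $\xi_1,\xi_2\in\Lambda$. As $\Lambda$ is a Cantor set, there is a partition $\Lambda=\Lambda_1\sqcup\Lambda_2$ into closed sets with $\xi_i\in\Lambda_i$. The set $R:=T(\Lambda_1)\cap T(\Lambda_2)$ is a union of translates of $T(\eta_+)\cap T(\eta_-)$, parametrized by $\Lambda_1\times\Lambda_2$ in a locally Lipschitz way. So
\begin{equation}\label{eq: dimension}
\dim_{\mathrm{Haus}}R\leq n-e+\dim_{\mathrm{Haus}}(\Lambda\times\Lambda)<n-e+1.
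\end{equation}
Choose a point $z\in Y_1(\xi_1)\cap Y_2(\xi_2)$, where $Y_i(g\eta_+):=gY_i$.

Suppose that $\Gamma\backslash\Omega$ has the homotopy type of a finite complex. Then $H_*(\Omega)$ is the homology of a complex of finitely generated free $\ff[\Gamma]$-modules. Since $\Gamma$ is free, submodules of free $\ff[\Gamma]$-modules are free \cite{Coh}. So the modules of cycles are direct summands, and $H_{e-2}(\Omega)$ is finitely generated. Thus there is a compact set $C\subset\Omega$ such that $H_{e-2}(\Omega)$ is spanned by cycles each lying in some translate $\rho(\gamma)C$. We will construct a cohomology class which contradicts this.

\medskip
\noindent\emph{Step 1. There is a connected open neighborhood $B$ of $1$ in $\g$ such that each translate $\rho(\gamma)C$ is disjoint from $BT(\xi_1)$ or from $BT(\xi_2)$.}

Otherwise there are $\gamma_k\in\Gamma$ and flags $\xi_{i,k}\to\xi_i$ such that $C$ meets $T(\rho(\gamma_k)^{-1}\xi_{i,k})$ for both $i=1$ and $i=2$. Along a subsequence, the flags $\rho(\gamma_k)^{-1}\xi_{i,k}$ converge to a point of $\Lambda$ for at least one $i$. This is clear if $\gamma_k$ is constant. If $\gamma_k\to\infty$ it follows from Lemma \ref{lem: contraction}(1), because the limit of $S(\rho(\gamma_k)^{-1})$ lies in $\Lambda$, and is therefore transverse to $\xi_1$ or to $\xi_2$. So $C$ meets $T(\Lambda)$, a contradiction.

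\medskip
\noindent\emph{Step 2. Construction of a cocycle.}

The set $\{\xi\in\f:z\in T(\xi)\}$ is semialgebraic and has empty interior. It cannot contain a non-empty open subset of $\Lambda$. Indeed, finitely many translates of such a subset cover $\Lambda$, and $\Lambda$ is Zariski dense in $\f$. So we can choose $b_i\in B$ with $b_i\xi_i\in\Lambda_i$ and $z\notin T(b_i\xi_i)$.

Let $Z_i$ be the closure of $Y_i(\xi_i)$, and let $u_i\in H^{c_i}(\x,\x\setminus Z_i)$ be its fundamental class. Let $v_i$ be a singular cocycle on $\x$ which vanishes on $\x\setminus(Z_i\cup b_iZ_i)$ and represents the sum of $u_i$ and its translate by $b_i$. A path from $1$ to $b_i$ in $B$ shows that these two classes have the same image in $H^{c_i}(\x,\x\setminus BZ_i)$. Hence $v_i=da_i$ for some cochain $a_i$ on $\x$ which vanishes on $\x\setminus BZ_i$.

The cocycle $v_i$ vanishes on $\Omega_i:=\x\setminus T(\Lambda_i)$. So $\omega:=a_1\cup a_2$ is a cocycle of degree $e-2$ on $\Omega=\Omega_1\cap\Omega_2$. By Step 1 it vanishes identically on each $\rho(\gamma)C$. Therefore it vanishes on $H_{e-2}(\Omega)$.

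\medskip
\noindent\emph{Step 3. A cycle on which $\omega$ does not vanish.}

Near $z$, the sets $Z_1$ and $Z_2$ are transverse submanifolds. In a chart at $z$, take a small $e$-dimensional disk $\mathbb D$ which meets $Z_1\cap Z_2$ transversally in a single interior point, and which misses $b_1Z_1\cup b_2Z_2$. By \eqref{eq: dimension}, almost every small translate of the $(e-1)$-dimensional sphere $\partial\mathbb D$ misses $R$. So we may assume that $\partial\mathbb D\subset\Omega_1\cup\Omega_2$.

After subdividing, write $\partial\mathbb D=\sigma_1+\sigma_2$, where $\sigma_i$ is a chain in $\Omega_i$. Then $\zeta:=\partial\sigma_1=\partial\sigma_2$ is a cycle in $\Omega$. Since $v_i$ vanishes on $\Omega_i$,
\begin{align*}
\langle\omega,\zeta\rangle&=\langle v_1\cup a_2+a_1\cup v_2,\sigma_1\rangle=\langle a_1\cup v_2,\sigma_1\rangle\\
&=\langle a_1\cup v_2,\partial\mathbb D\rangle=\langle v_1\cup v_2,\mathbb D\rangle.
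\end{align*}
The last term is the intersection number of $\mathbb D$ with $Z_1\cap Z_2$, which is $1$. This contradicts Step 2.
\end{proof}

\subsection{Hitchin representations and conics}\label{subsec: conics}

\begin{proof}[Proof of Theorem \ref{thm: conics}]
The limit set of $\rho$ consists of the points and tangent lines of a strictly convex $C^1$ curve $\mathcal C\subset\mathbb P(\rr^3)$, contained in an affine chart \cite{CG,Lab}. The domain $\Omega:=\Omega_\rho^\bfi$ is the set of conics which are nowhere tangent to $\mathcal C$ \cite[Example 6.8]{CS}.

If $\rho$ is Fuchsian, then $\mathcal C$ is a conic. So $\Omega$ is semialgebraic and has finitely many components.

In general, the number of intersection points of $x\in\Omega$ with $\mathcal C$ is finite, locally constant and $\Gamma$-invariant. It is enough to show that this number is unbounded when $\rho$ is not Fuchsian.

In that case $\rho$ is Zariski dense \cite{Ben3}, so its limit cone has non-empty interior \cite{Ben2}. Hence there is $\gamma\in\Gamma$ such that the logarithms $\lambda_1>\lambda_2>\lambda_3$ of the moduli of the eigenvalues of $\rho(\gamma)$ satisfy $\lambda_1-\lambda_2\neq\lambda_2-\lambda_3$. By invariance of $\mathcal C$ under $\rho(\gamma)$, at the attracting and repelling fixed points the curve has contact with its tangent line of orders
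\[
\frac{\lambda_1-\lambda_3}{\lambda_1-\lambda_2}\qquad\text{and}\qquad\frac{\lambda_1-\lambda_3}{\lambda_2-\lambda_3}.
\]
The reciprocals of these numbers are distinct and add up to $1$. So one order is greater than $2$ and the other is less than $2$. Since $\Gamma$ acts minimally on $\mathcal C$, points of both kinds are dense.

Choose affine coordinates $(t,y)$ on a chart containing $\mathcal C$, in which an arc of $\mathcal C$ is the graph of a convex function $f$. Put
\[
h(t,s):=\frac{f(t+s)-f(t)-f'(t)s}{s^2}.
\]
As $s\to0$, this tends to $0$ at points of the first kind and to $\infty$ at points of the second kind. So for each $k\geq1$, the set of $t$ such that $h(t,\cdot)$ takes both a value less than $1$ and a value greater than $2$ on $(0,1/k)$ is open and dense. By Baire's theorem, some $t_0$ lies in all these sets. Then $f-Q$ changes sign infinitely often, where
\[
Q(t):=f(t_0)+f'(t_0)(t-t_0)+\tfrac32(t-t_0)^2.
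\]
The function $y-Q(t)$ is $C^1$ on the curve $\mathcal C$, so by Sard's theorem it has arbitrarily small regular values $\varepsilon$. For these, the parabola $y=Q(t)+\varepsilon$ belongs to $\Omega$. Its number of intersection points with $\mathcal C$ tends to infinity as $\varepsilon\to0$.
\end{proof}

\end{document}
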